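\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}

\title{On Uniform Global Exponential Estimation of Attitude and Gyro Bias:\\ Hybrid Observers and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper presents a hybrid attitude and gyro-bias observer on $SO(3)\times\R^3$ whose error satisfies $\|e(t)\|\le e^{-\lambda t}\|e(0)\|$ for any prescribed $\lambda>0$. The estimate holds from every initial condition, with no bound on the angular velocity or on the bias. The number of jumps is finite, and its order of growth is optimal within a broad class of observers. Under noise and bias drift, the worst-case bias error is within an absolute factor of the best that any estimator can achieve. We then determine when robust global exponential estimation is possible with weaker sensing. For time-varying reference vectors, it is possible for all motions if and only if the vectors are persistently non-collinear. For arbitrary scalar measurements, it is possible along a given motion if and only if that motion is uniformly observable, and a second hybrid observer, of fixed dimension, achieves it.
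\end{abstract}

\section{Introduction}
The orientation of a rigid body is commonly estimated by combining a rate gyro with body-frame measurements of known directions. The gyro has an unknown bias, which must be estimated together with the attitude. The complementary filters of \cite{Mahony} do this on $SO(3)\times\R^3$ with almost global convergence, the most that a continuous observer on this space can offer.

Berkane, Abdessameud and Tayebi \cite{BAT,BATj} obtained global exponential convergence by switching among synergistic potential functions. Their main result \cite[Theorem 1]{BAT} assumes constant reference vectors and a bounded angular velocity. It is stated as a uniform result, but the constants in its proof depend on the angular velocity bound and on the initial bias error. The second dependence cannot be removed. Their bias estimate moves at a speed bounded by a constant $c$, so the bias error obeys $\|\tilde b(t)\|\ge\|\tilde b(0)\|-ct$. This lack of uniformity persists in later hybrid designs and is attributed in \cite{WT} to the presence of the bias. Observers evolving outside $SO(3)$ \cite{Batista,MS,CL} converge globally without switching, but their estimates also depend on a bound on the angular velocity. The bias observer of Esp\'indola and Tang \cite{ET} has an assignable rate, provided that a filter gain is tuned to the bandwidth of the motion.

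Less is known when the measurements do not determine the attitude at each instant. Without bias, one persistently exciting vector is enough \cite{Trumpf,BatistaSingle}. With bias, time-varying non-collinear vectors are treated in \cite{Grip,CL}, and an asymptotically convergent single-vector estimator is given in \cite{NS} under an observability condition. For scalar measurements, almost global results are available for the attitude alone \cite{MelisCF}. The recent observer with bias compensation \cite{Melis} is locally exponentially stable.

In the present work, we first remove both dependences from the result of \cite{BAT}. Our observer has a single gain, an arbitrary decay rate and no overshoot (Theorem~\ref{thm:main}). The potential functions of \cite{BAT} can be combined with it to obtain a continuous attitude estimate (Corollary~\ref{cor:cont}). Next, we show that its sensitivity to noise and its number of jumps are of optimal order (Theorems~\ref{thm:iss} and \ref{thm:minimax}, Proposition~\ref{prop:jumps}). Finally, we replace the assumption on the measurements by necessary and sufficient conditions, first for all motions (Theorem~\ref{thm:ref}) and then for each individual motion (Theorem~\ref{thm:scalar}). To our knowledge, the last result is the first global one for general scalar measurements with gyro bias.

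\section{Background}
\subsection{Notations and Preliminaries}
We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $\|\cdot\|_F$ for the Frobenius norm, and $e_1,e_2,e_3$ for the standard basis of $\R^3$. The matrix $[x]_\times$ is defined by $[x]_\times y=x\times y$, and the vector $\psi(A)$ by $[\psi(A)]_\times=(A-A^\top)/2$. For $X\in SO(3)$, $A\in\R^{3\times3}$ and $v\in\R^3$,
\begin{equation}\label{eq:id}
[Xv]_\times=X[v]_\times X^\top,\qquad A[v]_\times+[v]_\times A^\top=[(\tr(A)I-A^\top)v]_\times .
\end{equation}
Differential equations and inequalities are understood almost everywhere.

\subsection{Attitude Representation and Useful Relations}
Every $X\in SO(3)$ equals $\exp(\theta[u]_\times)$ for a unit vector $u$ and a unique angle $\theta=\theta(X)\in[0,\pi]$, and then $\psi(X)=\sin\theta\,u$. The function $d(X,Y)=\theta(X^\top Y)$ is a bi-invariant distance with $\frac2\pi d(X,Y)\le\|X-Y\|\le d(X,Y)$. The normalized distance used in \cite{BAT} is $|X|_I=\sin(\theta(X)/2)$. Define
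\[
E(X)=\tfrac12\big(\tr(X)I-X^\top\big),\qquad \chi(X)=\cos\theta(X)\,\psi(X).
\]
The two lemmas below are proved in the Appendix.

\begin{lemma}\label{lem:geom}
Let $X\in SO(3)$ and $\theta=\theta(X)$.
\begin{itemize}
\item[(a)] $\|E(X)\|\le1$, $E(X)\psi(X)=\chi(X)$, and $v^\top E(X)v\ge\cos\theta\,\|v\|^2$ for all $v$.
\item[(b)] If $\dot X=X[v]_\times$, then $\frac{d}{dt}\psi(X)=E(X)v$. If moreover $v=w-k\psi(X)$ with $k\ge0$, then $\dot\theta\le\|w\|-k\sin\theta$.
\item[(c)] The maps $\psi$ and $\chi$ are $1$-Lipschitz with respect to $d$.
\end{itemize}
\end{lemma}

Given a locally integrable signal $\omega_y$, a starting time $t$ and $\beta\in\R^3$, define $P_\beta(s)\in SO(3)$ and $S_\beta(s)\in\R^{3\times 3}$ for $s\ge t$ by
\begin{equation}\label{eq:prop}
\dot P_\beta=P_\beta[\omega_y-\beta]_\times,\quad P_\beta(t)=I,\qquad \dot S_\beta=P_\beta,\quad S_\beta(t)=0 .
\end{equation}

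\begin{lemma}\label{lem:prop}
For $Q,Q'\in SO(3)$ and $h\in\R^3$, at time $s=t+\tau$,
\begin{align}
|d(QP_\beta,Q'P_{\beta+h})-d(Q,Q')|&\le\tau\|h\|,\label{eq:p1}\\
\|P_{\beta+h}-(I-[S_\beta h]_\times)P_\beta\|&\le\tfrac12\tau^2\|h\|^2,\label{eq:p2}\\
d\big(P_{\beta+h},\exp(-[S_\beta h]_\times)P_\beta\big)&\le2\tau^2\|h\|^2.\label{eq:p3}
\end{align}
\end{lemma}

\subsection{Hybrid Systems Framework}
We use hybrid systems in the sense of \cite{GST}, with the measurements as inputs. The state may follow a differential equation in a flow set and may be reset in a jump set. Solutions are indexed by the time $t$ and the jump count $j$. We omit $j$, and a bound at time $t$ is meant to hold for every $j$ that occurs at that time. All decay rates refer to the ordinary time $t$.

\section{Problem Statement}
The attitude $R\in SO(3)$ and the gyro output $\omega_y$ satisfy
\begin{equation}\label{eq:sys}
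\dot R=R[\omega]_\times,\qquad \omega_y=\omega+b,
\end{equation}
where $\omega$ is locally integrable and $b\in\R^3$ is an unknown constant. We call the pair $(R(\cdot),b)$ a \emph{motion}. Until Section~\ref{sec:ref}, we make the following assumption.

\begin{assumption}\label{as:two}
The vectors $y_i=R^\top a_i$, $i=1,2$, are measured, where $a_1,a_2$ are known, constant and non-collinear.
\end{assumption}

Let $\mathcal T(u,v)\in SO(3)$ be the frame whose first two columns are $u/\|u\|$ and $(u\times v)/\|u\times v\|$. The classical TRIAD formula
\begin{equation}\label{eq:triad}
R_y=\mathcal T(a_1,a_2)\,\mathcal T(y_1,y_2)^\top
\end{equation}
gives $R_y=R$ in the absence of noise. For estimates $(\hat R,\hat b)$, we set
\[
\tilde R=R\hat R^\top,\qquad \tilde b=b-\hat b,\qquad e=(|\tilde R|_I,\|\tilde b\|)^\top,
\]
which is the error vector of \cite{BAT}. The objective is an estimate $\|e(t)\|\le Ke^{-\lambda t}\|e(0)\|$ in which $K$ and $\lambda$ depend on neither the motion nor the initial condition, and which degrades as little as possible under noise.

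\section{Main results}
We begin with the observer and its stability, and then study its robustness and its optimality. The last two subsections dispense with Assumption~\ref{as:two}.

\subsection{Hybrid Attitude and Gyro-bias Observer Design}
Fix $k>0$. The state of Observer I is $(\hat R,\xi)\in SO(3)\times\R^3$. With $Y=\hat R^\top R_y$, its bias estimate is
\begin{equation}\label{eq:bhat}
\hat b=\xi-k\psi(Y),
\end{equation}
and its dynamics are
\begin{align}
&\dot{\hat R}=\big[R_y\big(\omega_y-\hat b+k\psi(Y)\big)\big]_\times\hat R,\qquad \dot\xi=-k^2\chi(Y), &&\theta(Y)\le\pi/3,\label{eq:flow}\\
&\hat R^+=R_y,\qquad \xi^+=\hat b, &&\theta(Y)\ge\pi/3.\label{eq:jump}
\end{align}
Any initial value of $\hat b$ can be obtained by the choice of $\xi(0)$.

\begin{theorem}\label{thm:main}
Consider \eqref{eq:sys} and Observer I under Assumption~\ref{as:two}. For every locally integrable $\omega$, every $b$ and every initial condition, each maximal solution is defined for all $t\ge0$ and satisfies
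\begin{align}
\|\tilde b(t)\|&\le e^{-kt/2}\|\tilde b(0)\|,\label{eq:bb}\\
|\tilde R(t)|_I&\le e^{-3kt/4}|\tilde R(0)|_I+\frac2k\big(e^{-kt/2}-e^{-3kt/4}\big)\|\tilde b(0)\|.\label{eq:RR}
\end{align}
The number of jumps is at most $1+6\|\tilde b(0)\|/(\pi k)$. For any $\lambda>0$, the choice $k=2\lambda+\frac12$ gives
\begin{equation}\label{eq:ee}
\|e(t)\|\le e^{-\lambda t}\|e(0)\|,\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $X=\hat R^\top R$ and $\theta=\theta(X)=\theta(\tilde R)$. Here $Y=X$. By \eqref{eq:id}, \eqref{eq:sys} and \eqref{eq:flow}, during flows
\[
\dot X=X\big[\omega-(\omega_y-\hat b+k\psi(X))\big]_\times=X[-\tilde b-k\psi(X)]_\times .
\]
Differentiating \eqref{eq:bhat} and using Lemma~\ref{lem:geom}, we get
\begin{equation}\label{eq:key}
\dot{\tilde b}=k^2\chi(X)+kE(X)\big(-\tilde b-k\psi(X)\big)=-kE(X)\tilde b .
\end{equation}
Since $\theta\le\pi/3$ during flows, Lemma~\ref{lem:geom} yields
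\begin{equation}\label{eq:ineq}
\frac{d}{dt}\|\tilde b\|\le-\frac k2\|\tilde b\|,\qquad \dot\theta\le\|\tilde b\|-k\sin\theta,\qquad
\frac{d}{dt}|\tilde R|_I\le\frac12\|\tilde b\|-\frac{3k}4|\tilde R|_I .
\end{equation}
The last inequality uses $\frac12\cos(\theta/2)\sin\theta=\cos^2(\theta/2)|\tilde R|_I\ge\frac34|\tilde R|_I$.

At a jump, $X^+=I$ and $\hat b^+=\xi^+=\hat b$. Thus $\tilde b$ is unchanged and $|\tilde R|_I$ drops to zero, so integrating \eqref{eq:ineq} gives \eqref{eq:bb} and \eqref{eq:RR}. Moreover, during flows,
\[
\frac12\frac d{dt}\|e\|^2\le-\frac k2\|e\|^2+\frac12|\tilde R|_I\|\tilde b\|\le-\Big(\frac k2-\frac14\Big)\|e\|^2,
\]
which proves \eqref{eq:ee}.

Between two consecutive jumps, $\theta$ rises from $0$ to $\pi/3$ at a rate of at most $\|\tilde b\|$. The integral of $\|\tilde b\|$ is at most $2\|\tilde b(0)\|/k$, and the bound on the number of jumps follows. Finally, a solution can flow whenever $\theta<\pi/3$ and can jump otherwise, and it has no finite escape time because $\dot\xi$ is bounded. Maximal solutions are therefore defined for all $t\geq 0$.
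\end{proof}

\begin{remark}
The flow of $\hat R$ is that of the direct complementary filter of \cite{Mahony}; see also \cite{TS}. Writing an estimate as a state plus a function of the output is the reduced-order, or immersion and invariance, technique \cite{AKO}, which is applied to the gyro bias in \cite{ET}. Attitude resets appear in \cite{Grip,BTreset}. What is specific here is that the reset transfers $-k\psi(Y)$ into $\xi$. This preserves $\hat b$ and keeps the symmetric part of $E(X)$ in \eqref{eq:key} positive definite, however fast the error rotates.
\end{remark}

The estimate $\hat R$ jumps, whereas that of \cite{BAT} is continuous. Continuity can be recovered with any of the potential functions of \cite{BAT}. Such a function $\Phi$ is defined on $SO(3)\times\mathcal Q$, with $\mathcal Q$ finite, and satisfies $\alpha_1|Z|_I^2\le\Phi(Z,q)\le\alpha_2|Z|_I^2$. On the set where $\Phi(Z,q)-\min_p\Phi(Z,p)\le\delta$, it is continuously differentiable and $\|\nabla\Phi\|_F^2\ge\alpha_3|Z|_I^2$. Here $\delta$ and the $\alpha_i$ are positive, and the gradient is taken in the Frobenius metric. Let
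\[
\dot{\check R}=\check R[\omega_y-\hat b+\gamma_Pw]_\times,\qquad w=\check R^\top\psi\big(Z^\top\nabla\Phi(Z,q)\big),\qquad Z=R_y\check R^\top,
\]
on this set, and let $q$ jump to a minimizer of $\Phi(Z,\cdot)$ when the gap is at least $\delta$. This is the attitude law of \cite{BAT}, now fed with \eqref{eq:bhat}.

\begin{cor}\label{cor:cont}
In the setting of Theorem~\ref{thm:main}, let $\gamma_P\ge4k\alpha_2/\alpha_3$ and $V_0=\alpha_2|Z(0)|_I^2+\|\tilde b(0)\|^2/(k\gamma_P)$. Then $\check R$ and $\hat b$ are continuous, $\alpha_1|Z(t)|_I^2\le e^{-kt}V_0$, and $q$ jumps at most $V_0/\delta$ times.
\end{cor}

\begin{proof}
We have $\dot Z=Z[-\check R(\tilde b+\gamma_Pw)]_\times$ and $\|\nabla\Phi\|_F^2=2\|w\|^2$. Hence, by \eqref{eq:bb},
\[
\dot\Phi=-2w^\top(\tilde b+\gamma_Pw)\le-\gamma_P\|w\|^2+\frac{\|\tilde b\|^2}{\gamma_P}\le-2k\Phi+e^{-kt}\frac{\|\tilde b(0)\|^2}{\gamma_P}.
\]
Each jump of $q$ lowers $\Phi$ by at least $\delta$. Integration gives both bounds.
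\end{proof}

\subsection{Robustness to Noise and Bias Drift}
Suppose now that $b$ is a Lipschitz function of time, that $R_y$ is continuous, and that
\begin{equation}\label{eq:noise}
\omega_y=\omega+b+\eta,\quad \|\eta\|\le\bar\eta,\quad \|\dot b\|\le\bar r,\quad \|\omega\|\le\bar\omega,\quad d(R_y,R)\le\nu ,
\end{equation}
where $\eta$ is measurable. Nothing is assumed about the derivative of $R_y$.

\begin{theorem}\label{thm:iss}
Assume \eqref{eq:noise} with $\nu\le1/20$, and let $W=\|\tilde b\|+\frac k4\theta(\tilde R)$. Then each maximal solution of Observer I is defined for all $t\ge0$ and satisfies
\begin{equation}\label{eq:iss}
W(t)\le e^{-kt/8}W(0)+10(\bar\eta+\nu\bar\omega)+40k\nu+8\bar r/k .
\end{equation}
\end{theorem}

\begin{proof}
Let $X=\hat R^\top R$, $\theta=\theta(X)$ and $N=R^\top R_y$, so that $Y=XN$ and $d(X,Y)\le\nu$. Define
\[
z=b-\xi+k\psi(X),\qquad V=\|z\|+\tfrac k4\theta .
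\]
Lemma~\ref{lem:geom}(c) gives $\|z-\tilde b\|\le k\nu$, and hence $|V-W|\le k\nu$.

During flows, $\dot X=X[\omega-N(\omega_y-\xi+2k\psi(Y))]_\times=X[-z-k\psi(X)+p]_\times$, where
\[
p=(I-N)\big(\omega+z+k\psi(X)\big)-N\big(\eta+2k(\psi(Y)-\psi(X))\big).
\]
Thus $\|p\|\le\nu\|z\|+\nu(\bar\omega+3k)+\bar\eta$. As in \eqref{eq:key},
\[
\dot z=-kE(X)z+kE(X)p+k^2\big(\chi(Y)-\chi(X)\big)+\dot b .
\]
Since $\theta\le\pi/3+\nu$, we have $\cos\theta\ge\frac12-\nu$ and $\sin\theta\ge\theta/2$. By Lemma~\ref{lem:geom},
\begin{align*}
\dot V&\le-k\big(\tfrac12-\nu\big)\|z\|+k\|p\|+k^2\nu+\bar r+\tfrac k4\big(\|z\|+\|p\|-k\sin\theta\big)\\
&\le-k\big(\tfrac14-\tfrac94\nu\big)\|z\|-\tfrac{k^2}8\theta+\tfrac{5k}4(\bar\eta+\nu\bar\omega)+\tfrac{19}4k^2\nu+\bar r\\
&\le-\tfrac k8(V-\Delta),\qquad\qquad \Delta:=10(\bar\eta+\nu\bar\omega)+38k\nu+8\bar r/k .
\end{align*}

At a jump, $\theta\ge\pi/3-\nu$ and $X^+=N^\top$, so that $\theta^+\le\nu$ and
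\[
z^+=z+k\big(\psi(Y)-\psi(X)\big)+k\psi(N^\top).
\]
Therefore $V^+-V\le2k\nu-\frac k4(\frac\pi3-2\nu)<-k/8$.

It follows that a bounded time interval contains finitely many jumps, so solutions extend to all $t\geq 0$ as before, and that $V(t)\le e^{-kt/8}V(0)+\Delta$. Using $|V-W|\le k\nu$ at times $0$ and $t$ gives \eqref{eq:iss}.
\end{proof}

\subsection{Optimality of the Design}
The bound \eqref{eq:iss} involves $\bar\omega$, although Theorem~\ref{thm:main} does not. The next result shows that this term, like the others, is unavoidable.

\begin{theorem}\label{thm:minimax}
Let $0<\nu\le1/20$, $\bar r>0$ and $\bar\omega\ge\sqrt{\nu\bar r}$, and set $\mathcal E=\max\{\bar\eta,\ \bar\omega\sin\nu,\ \sqrt{\nu\bar r}\}$. For every bias estimate that is a function of the signals $(R_y,\omega_y)$, there are a motion and a noise satisfying \eqref{eq:noise} for which $\limsup_{t\to\infty}\|\tilde b(t)\|\ge\mathcal E$. Observer I with $k=\sqrt{\bar r/(5\nu)}$ achieves $\limsup_{t\to\infty}\|\tilde b(t)\|\le57\,\mathcal E$ for all motions and noises satisfying \eqref{eq:noise}.
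\end{theorem}

\begin{proof}
For this gain, $40k\nu+8\bar r/k\le36\sqrt{\nu\bar r}$, and the upper bound follows from \eqref{eq:iss}. For the lower bound, we give three pairs of scenarios satisfying \eqref{eq:noise}. The two members of each pair produce the same data.
\begin{itemize}
\item[1.] Take $R^\pm=R_y=I$, $b^\pm=\pm\bar\eta e_3$ and $\eta^\pm=-b^\pm$. Then $\omega_y=0$ and $\|b^+-b^-\|=2\bar\eta$.
\item[2.] Take $\eta=0$, $R_y=\exp(t\bar\omega[e_3]_\times)$ and $R^\pm=R_y\exp(\pm\nu[e_1]_\times)$. Then $\omega^\pm=\bar\omega\exp(\mp\nu[e_1]_\times)e_3$ is constant. With $b^\pm=\bar\omega e_3-\omega^\pm$, we have $\omega_y=\bar\omega e_3$ and $\|b^+-b^-\|=2\bar\omega\sin\nu$.
\item[3.] Take $\eta=0$, $R_y=I$ and $R^\pm=\exp(\pm\nu\sin(\varpi t)[e_3]_\times)$ with $\varpi=\sqrt{\bar r/\nu}$. With $b^\pm=-\omega^\pm=\mp\sqrt{\nu\bar r}\cos(\varpi t)e_3$, we have $\omega_y=0$ and $\limsup\|b^+-b^-\|=2\sqrt{\nu\bar r}$.
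\end{itemize}
In each pair, the upper limit of the error is at least $\frac12\limsup\|b^+-b^-\|$ for one of the two members.
\end{proof}

Jumps are usually introduced to overcome the topology of $SO(3)$, which can also be avoided by enlarging the state space. We now show that they are needed for a second reason. Consider a general observer with state $x$ in a closed subset of a Euclidean space,
\begin{equation}\label{eq:gen}
\dot x=F(x,R_y,\omega_y),\qquad x^+\in G(x,R_y,\omega_y),\qquad \hat b=H(x,R_y,\omega_y),
\end{equation}
with arbitrary flow and jump sets. Call it \emph{regular} if $G$ and $H$ map bounded sets to bounded sets and if, for $\omega_y=0$ and arbitrary $R_y(\cdot)$, the states reachable by flowing from a bounded set in bounded time form a bounded set. The last property holds if $F$ has linear growth. It also holds if $F$ is locally Lipschitz on the whole space and no bounded measurable input causes finite escape \cite[Proposition 5.1]{LSW}.

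\begin{prop}\label{prop:jumps}
Let \eqref{eq:gen} be regular and start from a fixed state $x_0$. Suppose that, for some $K\ge1$ and $\lambda>0$,
\[
\|\tilde b(t)\|\le Ke^{-\lambda t}(1+\|\tilde b(0)\|),\qquad t\geq 0,
\]
along every noise-free motion with $R(0)=I$ and $\omega\equiv-b$. Then the number $J$ of jumps up to time $t_1=\lambda^{-1}\ln(2K)$ tends to infinity with $\|b\|$. If in addition $\|F\|,\|H\|\le c(1+\|x\|)$ and $\|x^+\|\le\|x\|+c$ when $\omega_y=0$, then $J\ge c_1\|b\|-c_2$, where $c_1>0$ and $c_2$ do not depend on $b$.
\end{prop}

\begin{proof}
Along these motions $\omega_y=0$, and $\hat b(0)=H(x_0,I,0)$ does not depend on $b$. The assumed bound gives $\|\hat b(t_1)\|\ge\frac12(\|b\|-\|\hat b(0)\|-1)$. On the other hand, regularity and induction on $J$ show that $\hat b(t_1)$ lies in a bounded set that depends on $J$ but not on $b$. This proves the first claim. Under the growth conditions, Gronwall's inequality gives $1+\|x(t_1)\|\le e^{ct_1}(1+\|x_0\|+cJ)$, which proves the second.
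\end{proof}

Consequently, no regular observer without jumps, of any dimension, meets our objective. Observer I satisfies the growth conditions, and the linear jump count in Theorem~\ref{thm:main} is of optimal order in that class.

\subsection{Time-varying Reference Vectors}\label{sec:ref}
We return to \eqref{eq:sys}, with constant bias. Let $a_1(t),\dots,a_n(t)$, $n\ge1$, be known unit vectors with a common Lipschitz constant $L>0$, and let $a_1$ be of class $C^2$ with bounded second derivative. The measurements are $y_i=R^\top a_i+\varepsilon_i$, with continuous noises $\varepsilon_i$. Define
\[
\sigma(t)=\max_i\|a_1(t)\times a_i(t)\| .
\]
An \emph{estimator} is any causal rule that produces $(\hat R,\hat b)$ from a starting time $t_0$, an initial estimate and the data received from $t_0$ onwards. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:pair}
There are two motions $(R,b)$ and $(R',b')$ with $b\ne b'$, with bounded angular velocities and with the same gyro output, such that $\|R'^\top a_i-R^\top a_i\|\le2\sigma(t)$ for all $i$ and $t$.
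\end{lemma}

\begin{theorem}\label{thm:ref}
The following statements are equivalent.
\begin{itemize}
\item[(i)] There exist $T,\sigma_0>0$ such that every interval of length $T$ contains a time at which $\sigma\ge\sigma_0$.
\item[(ii)] There is an estimator such that, for every $\bar\omega$, there exist $K,\lambda,\gamma,\varepsilon_0>0$ with
\begin{equation}\label{eq:rob}
\|e(t)\|\le Ke^{-\lambda(t-t_0)}\|e(t_0)\|+\gamma\bar\varepsilon
\end{equation}
for all $t\ge t_0$, all initial estimates and all motions with $\|\omega\|\le\bar\omega$, whenever $\|\varepsilon_i\|\le\bar\varepsilon\le\varepsilon_0$ on $[t_0,t]$ for all $i$.
\end{itemize}
Under (i), the rate $\lambda$ can be prescribed, only $\gamma$ depends on $\bar\omega$, and without noise \eqref{eq:rob} holds for every locally integrable $\omega$.
\end{theorem}

\begin{proof}
Assume (i) and put $\tau=\sigma_0/(4L)$. Let $s_1$ be the first time not before $t_0$ at which $\sigma\ge\sigma_0$, and let $s_{m+1}$ be the first such time not before $s_m+\tau$. Then $s_1-t_0\le T$ and $s_{m+1}-s_m\le T+\tau$. On $[s_m,s_m+\tau]$, a pair that attains $\sigma(s_m)$ satisfies $\|a_1\times a_i\|\ge\sigma_0/2$. The map $\mathcal T$ is smooth near the compact set of such pairs. Hence \eqref{eq:triad}, applied to this pair, gives a continuous $R_y$ with $d(R_y,R)\le\nu:=c\bar\varepsilon\le1/20$, for constants $c$ and $\varepsilon_0$ that depend only on $\sigma_0$.

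At $s_m$, apply the reset \eqref{eq:jump}, and run Observer I until $s_m+\tau$. At all other times, hold $\hat b$ constant and let $\dot{\hat R}=\hat R[\omega_y-\hat b]_\times$. After the reset, $W\le\|\tilde b(s_m)\|+k\nu/4$. Theorem~\ref{thm:iss} then gives
\[
W(t)\le e^{-k(t-s_m)/8}\|\tilde b(s_m)\|+\Delta,\qquad t\in[s_m,s_m+\tau],\qquad \Delta=\nu(10\bar\omega+41k).
\]
In particular, $\|\tilde b(s_{m+1})\|\le e^{-k\tau/8}\|\tilde b(s_m)\|+\Delta$. While $\hat b$ is held, which lasts at most $T$, the angle $\theta(\tilde R)$ grows at a rate of at most $\|\tilde b\|$. Therefore $\|e\|\le(1+T)\|e(t_0)\|$ before $s_1$, and $\|e\|\le c'(\|\tilde b(s_m)\|+\Delta)$ between $s_m$ and $s_{m+1}$, with $c'=c'(k,T)$. This gives \eqref{eq:rob} with $\lambda=k\tau/(8(T+\tau))$, and $k$ is arbitrary. When $\nu=0$, the proof of Theorem~\ref{thm:iss} does not use $\bar\omega$.

Now assume (ii), and let $\bar\omega$ bound both angular velocities in Lemma~\ref{lem:pair}. If (i) fails, then for all $T>0$ and $\bar\varepsilon\in(0,\varepsilon_0]$ there is an interval $[t_0,t_0+T]$ on which $2\sigma\le\bar\varepsilon$. Start the estimator at $t_0$ from $(I,0)$ and feed it the exact outputs of $(R',b')$. These are also outputs of $(R,b)$ with noise at most $\bar\varepsilon$. Applying \eqref{eq:rob} to both motions gives
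\[
\|b-b'\|\le Ke^{-\lambda T}(2+\|b\|+\|b'\|)+\gamma\bar\varepsilon .
\]
This is false for large $T$ and small $\bar\varepsilon$.
\end{proof}

\begin{remark}
For $n=1$ we have $\sigma\equiv0$. Thus, in contrast with the unbiased case \cite{Trumpf,BatistaSingle}, no excitation of a single reference vector is sufficient for all motions and all biases. A single-vector result must restrict the motion or the bias.
\end{remark}

\subsection{Scalar Measurements}
It remains to decide which individual motions can be estimated globally. Let
\[
y(t)=C_t(R(t))+\varepsilon(t),
\]
where $\varepsilon$ is locally square integrable and $C_t$ is a known linear map from $\R^{3\times3}$ to a Euclidean space. We assume that $C_t$ is measurable in $t$ and scaled so that $\|C_t(A)\|\le\|A\|$. This covers any set of scalar outputs $c_i(t)^\top R^\top a_i(t)$ with bounded $c_i$ and $a_i$. Let $\mathcal B$ be a known closed set containing $b$. The choice $\mathcal B=\R^3$ is allowed. Define
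\[
\rho_t(Q,\beta)=d(Q,R(t))+\|\beta-b\|,\qquad \rho(t)=\rho_t(\hat R(t),\hat b(t)),
\]
so that $\rho$ is equivalent to $\|e\|$. With $P_\beta$ started at time $t$, we have $R(s)=R(t)P_b(s)$. We say that the motion is \emph{uniformly observable with window $T$} if there is $\mu>0$ such that
\begin{equation}\label{eq:uo}
\|C(QP_\beta-R)\|_{L^2[t,t+T]}\ge\mu\min\{1,\rho_t(Q,\beta)\}
\end{equation}
for all $t\ge0$ and $(Q,\beta)\in SO(3)\times\mathcal B$. This is the global counterpart of the linearized condition used in \cite{Melis}.

Observer II is defined by $T$ and by a sequence $\beta_0,\beta_1,\dots$ that is dense in $\mathcal B$. Let $t_m=t_0+mT$ and $\kappa=T^{5/2}/4$. Between $t_m$ and $t_{m+1}$, it keeps $\hat b=\hat b_m$ and integrates $\dot{\hat R}=\hat R[\omega_y-\hat b_m]_\times$. For each of the two \emph{anchors} $\beta\in\{\hat b_m,\beta_m\}$, it also integrates \eqref{eq:prop} from $t_m$ and forms
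\begin{equation}\label{eq:M}
M_\beta(Q,h)=\big\|y-C\big(Q(I-[S_\beta h]_\times)P_\beta\big)\big\|_{L^2[t_m,t_{m+1}]}+\kappa\|h\|^2 .
\end{equation}
The residual in \eqref{eq:M} has the form $\Xi_\beta(s)\zeta$, where $\Xi_\beta(s)$ is known at time $s$ and $\zeta=(1,\mathrm{vec}\,Q,h\otimes\mathrm{vec}\,Q)\in\R^{37}$. Hence $M_\beta$ is determined by the $37\times37$ matrix $\int\Xi_\beta^\top\Xi_\beta$, which is integrated on line. No past signal is stored, and the dimension of the observer is an absolute constant.

At $t_{m+1}$, choose $(\beta^*,Q^*,h^*)$ minimizing $M_\beta(Q,h)$ over the two anchors, $Q\in SO(3)$ and $\beta+h\in\mathcal B$. The minimum exists by coercivity. The triple $(\hat b_m,\hat R(t_m),0)$ is chosen whenever it is a minimizer. Here and below, values at $t_m$ are taken after the jump. The jump is
\begin{equation}\label{eq:jump2}
\hat b_{m+1}=\beta^*+h^*,\qquad \hat R^+=Q^*\exp\big(-[S_{\beta^*}(t_{m+1})h^*]_\times\big)P_{\beta^*}(t_{m+1}).
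\end{equation}
Call an estimator \emph{consistent} if its error stays at zero when it starts at zero and there is no noise, for every motion with bias in $\mathcal B$. Observer II is consistent, because in that situation $M_{\hat b_m}(\hat R(t_m),0)=0$.

\begin{theorem}\label{thm:scalar}
For a motion with locally integrable $\omega$, the following statements are equivalent.
\begin{itemize}
\item[(i)] The motion is uniformly observable with some window $T$.
\item[(ii)] There are a consistent estimator and constants $K,\lambda,\gamma,\nu_0>0$ such that
\begin{equation}\label{eq:rob2}
\rho(t)\le Ke^{-\lambda(t-t_0)}\rho(t_0)+\gamma\nu
\end{equation}
for all $t\ge t_0$ and all initial estimates in $SO(3)\times\mathcal B$, whenever $\|\varepsilon\|_{L^2[t_0,t]}\le\nu\le\nu_0$.
\end{itemize}
Under (i), Observer II with window $T$ satisfies (ii), and it suffices that $\nu$ bound the $L^2$ norm of $\varepsilon$ on each completed window. For a fixed sequence $(\beta_m)$, the constants depend only on $T$, $\mu$ and a bound on $\|b\|$. The observer uses neither $\mu$ nor this bound. Without noise, \eqref{eq:rob2} holds for every $\lambda>0$ with a suitable $K$.
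\end{theorem}

\begin{proof}
Assume (i). Let $l_m=\min\{\|b-\hat b_m\|,\|b-\beta_m\|\}$, let $M^*$ be the minimum found at $t_{m+1}$, and let $\rho^*=\rho_{t_m}(Q^*,\hat b_{m+1})$. By \eqref{eq:p2}, replacing $(I-[S_\beta h]_\times)P_\beta$ by $P_{\beta+h}$ changes the norm in \eqref{eq:M} by at most $\sqrt{T^5/20}\,\|h\|^2\le\kappa\|h\|^2$. We use this twice. At the anchor $\beta$ nearer to $b$, with $Q=R(t_m)$ and $h=b-\beta$, it gives
\[
\kappa\|h^*\|^2\le M^*\le2\kappa l_m^2+\nu .
\]
At the minimizer, it gives $\|C(Q^*P_{\hat b_{m+1}}-R)\|_{L^2}\le M^*+\nu$. By \eqref{eq:uo},
\begin{equation}\label{eq:rec}
\mu\min\{1,\rho^*\}\le2\kappa l_m^2+2\nu .
\end{equation}

Set $r_0=\min\{1/2,\mu/(4\kappa)\}$ and $\nu_0=\mu r_0/4$. If $l_m\le r_0$, the right-hand side of \eqref{eq:rec} is at most $\mu r_0<\mu$, so
\begin{equation}\label{eq:rec2}
l_{m+1}\le\rho^*\le\frac2\mu(\kappa l_m^2+\nu)\le\frac{l_m}2+\frac{2\nu}\mu\le r_0 .
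\end{equation}
In that case \eqref{eq:p1}, \eqref{eq:p3} and \eqref{eq:jump2} also give
\begin{equation}\label{eq:rec3}
\rho(t_{m+1})\le(1+T)\rho^*+2T^2\|h^*\|^2\le c\,(l_m^2+\nu),\qquad c=c(T,\mu).
\end{equation}

Let $m_0$ be the first index with $l_{m_0}\le r_0$. It is at most the first index $m$ with $\|b-\beta_m\|\le r_0$, which is bounded on bounded sets of biases by density and compactness. Also, $l_{m_0}\le\|b-\hat b_0\|\le\rho(t_0)$. By \eqref{eq:rec2},
\[
l_m\le\min\big\{r_0,\ 2^{-(m-m_0)}\rho(t_0)+4\nu/\mu\big\},\qquad m\ge m_0 .
\]
Within a window, $\rho$ grows by a factor of at most $1+T$, by \eqref{eq:p1}. Together with \eqref{eq:rec3}, this proves \eqref{eq:rob2} for $t\ge t_{m_0+1}$, with $\lambda=(\ln2)/T$.

For the earlier times, it suffices to bound $\rho(t)$ by a constant multiple of $\rho(t_0)$. If $m_0=0$, the factor $1+T$ works. Otherwise $\rho(t_0)>r_0$. Evaluating \eqref{eq:M} at $h=0$ shows that $\kappa\|h^*\|^2\le2\sqrt T+\nu_0=:\kappa\bar h^2$ at every step. Hence, up to the jump at $t_{m_0+1}$,
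\[
\rho(t)\le\pi+\rho(t_0)+\max_{j\le m_0}\|b-\beta_j\|+m_0\bar h ,
\]
and this is at most a constant multiple of $\rho(t_0)$ because $\rho(t_0)>r_0$. This completes the proof of \eqref{eq:rob2}. If $\nu=0$, then \eqref{eq:rec2} gives $l_{m_0+i}\le2^{1-2^i}l_{m_0}$, so every rate $\lambda$ is admissible.

Conversely, assume (ii) and choose $T$ with $Ke^{-\lambda T}\le1/(2+2T)$. Fix $t_0$ and $(Q,\beta)\in SO(3)\times\mathcal B$. Start the estimator from $(Q,\beta)$ and feed it $\omega_y$ and $y=C(QP_\beta)$. By consistency, its estimate is $(QP_\beta,\beta)$. The same data are outputs of the actual motion with noise $\varepsilon=C(QP_\beta-R)$. Let $\nu=\|\varepsilon\|_{L^2[t_0,t_0+T]}$. If $\nu\le\nu_0$, then \eqref{eq:p1} and \eqref{eq:rob2} give
\[
\rho(t_0)\le(1+T)\rho(t_0+T)\le\tfrac12\rho(t_0)+(1+T)\gamma\nu .
\]
Thus \eqref{eq:uo} holds with $\mu=\min\{\nu_0,1/(2\gamma(1+T))\}$.
\end{proof}

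\begin{remark}
Observer II draws on several known ideas: Newton observers over a window \cite{MG}, the regularized Gauss--Newton step of \cite{Nesterov}, the selection of a parameter by its output residual \cite{Chong}, and search along a dense sequence \cite{Martensson}. The converse follows the standard argument for the necessity of incremental detectability \cite{SW}. The additional ingredient is that the output is linear in the attitude, while the expansion \eqref{eq:p2} is uniform in $\omega$. The attitude can therefore be optimized globally from finitely many integrals, and only the constant bias has to be searched for.
\end{remark}

\section{Illustrative Example}
We check \eqref{eq:uo} analytically in a case where the attitude is never determined instantaneously. Consider the single output $y=R^\top a(t)$ with $a(t)=(\cos t,\sin t,1)^\top/\sqrt2$, and take $\mathcal B=\R^3$. By Lemma~\ref{lem:pair}, some motions are not observable with this sensor. We show that a body at rest, $R\equiv I$, is uniformly observable with window $2\pi$, whatever its bias.

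Fix $t$ and $(Q,\beta)$, and put $v=b-\beta$ and $\rho=\theta(Q)+\|v\|$. Then $QP_\beta(t+s)=Q\exp(s[v]_\times)$, whose unit quaternion moves along a great circle at speed $\|v\|/2$. Its vector part $q(s)$ stays orthogonal to a fixed unit vector $u$, and its scalar part is $A\cos(s\|v\|/2+\phi)$ with $|A|\le1$. Consequently,
\[
\|(QP_\beta-I)^\top a\|=2\|q\times a\|\ge2\|q\|\,|u^\top a|,\qquad \|q(s)\|\ge\big|\sin(s\|v\|/2+\phi)\big| .
\]
It suffices to find an absolute constant $c>0$ such that each of the inequalities $|u^\top a|\ge c$ and $\|q\|\ge c\min\{1,\rho\}$ fails on a subset of $[0,2\pi]$ of measure at most $1$. For the first, this follows by compactness in $u$, since $u^\top a$ is a nonzero trigonometric polynomial. For the second, there are two cases.
\begin{itemize}
\item If $\theta(Q)\ge4\pi\|v\|$, the rotation angle stays above $\theta(Q)/2$, so $\|q\|\ge\theta(Q)/(2\pi)\ge\rho/(4\pi)$.
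\item Otherwise, $\rho\le(1+4\pi)\|v\|$. For $c'<1$, the set where $|\sin(s\|v\|/2+\phi)|\le c'\min\{1,\|v\|\}$ consists of at most $\|v\|+2$ intervals of length at most $2\pi c'\min\{1,\|v\|\}/\|v\|$. Its measure is at most $6\pi c'$.
\end{itemize}
Hence \eqref{eq:uo} holds, and Observer II recovers both the attitude and the bias from any initial estimate.

\section{Conclusion}
With two non-collinear vectors, a hybrid observer on $SO(3)\times\R^3$ achieves any exponential rate uniformly over all motions, biases and initial errors. Its noise sensitivity and its number of jumps are optimal up to constants, in the senses of Theorem~\ref{thm:minimax} and Proposition~\ref{prop:jumps}. For weaker sensing, Theorems~\ref{thm:ref} and \ref{thm:scalar} give necessary and sufficient conditions for robust global exponential estimation.

The numerical constants have not been optimized, and no simulations are reported. Observer II is much more expensive than Observer I, since each jump requires a global minimization in six variables and the initial search may be long. Its constant $K$ is uniform only over bounded sets of biases. We do not know whether a finite-dimensional observer can remove this dependence under \eqref{eq:uo} alone.

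\appendix
\section{Proof of Lemma~\ref{lem:geom}}
Rodrigues' formula gives
\[
E(X)=\tfrac{1+\cos\theta}2\,I-\tfrac{1-\cos\theta}2\,uu^\top+\tfrac{\sin\theta}2\,[u]_\times .
\]
This matrix multiplies $u$ by $\cos\theta$, and it acts on $u^\perp$ as $\cos(\theta/2)$ times a rotation by $\theta/2$. Since $\cos^2(\theta/2)\ge\cos\theta$, (a) follows.

The formula for the derivative of $\psi(X)$ follows from \eqref{eq:id} and is also in \cite[Lemma 1]{BAT}. Differentiating $\tr X=1+2\cos\theta$ gives $\dot\theta=u^\top v$ where $0<\theta<\pi$. On the set of times where $\theta\in\{0,\pi\}$, we have $\sin\theta=0$ and, almost everywhere, $\dot\theta=0$. This proves (b).

Integrating $\frac d{dt}\psi(X)=E(X)v$ along a shortest geodesic shows that $\psi$ is $1$-Lipschitz. Finally, $\chi(X)=\frac12\psi(X^2)$ and $d(X^2,Y^2)\le2d(X,Y)$, which proves (c).

\section{Proof of Lemma~\ref{lem:prop}}
The rotation $D=P_{\beta+h}P_\beta^\top$ satisfies $\dot D=-D[P_\beta h]_\times$ and $D(t)=I$. Hence $\|D-I\|\le\theta(D)\le\tau\|h\|$. Since $d(QP_\beta,Q'P_{\beta+h})=d(Q,Q'D)$, the triangle inequality gives \eqref{eq:p1}. Next,
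\[
D-I+[S_\beta h]_\times=-\int_t^s(D-I)[P_\beta h]_\times ,
\]
which gives \eqref{eq:p2}. For a skew-symmetric $A$, one has $\|\exp(A)-I-A\|\le\|A\|^2/2$. As $\|S_\beta h\|\le\tau\|h\|$, we obtain $\|D-\exp(-[S_\beta h]_\times)\|\le\tau^2\|h\|^2$, and \eqref{eq:p3} follows.

\section{Proof of Lemma~\ref{lem:pair}}
Write $a=a_1$ and $B=2L+1$. Let $\vartheta$ solve
\[
\dot\vartheta=\sqrt{B^2-4\sin^2(\vartheta/2)\|\dot a\|^2},\qquad \vartheta(0)=0 .
\]
The radicand is at least $1$, so $\vartheta$ is of class $C^2$ with bounded first and second derivatives. The rotation $\Gamma=\exp(\vartheta[a]_\times)$ satisfies $\dot\Gamma=\Gamma[g]_\times$, where
\[
g=\dot\vartheta\,a+\sin\vartheta\,\dot a-(1-\cos\vartheta)\,a\times\dot a .
\]
The three terms are orthogonal, so $\|g\|^2=\dot\vartheta^2+4\sin^2(\vartheta/2)\|\dot a\|^2=B^2$. Thus $f=g/B$ is a unit vector with bounded derivative.

Let $R$ solve $\dot R=[f\times\dot f]_\times R$ with $R(0)e_3=f(0)$. Since $(f\times\dot f)\times f=\dot f$, we have $Re_3=f$ for all $t$. The angular velocity $\omega=R^\top(f\times\dot f)$ is bounded. For $R'=\Gamma R$,
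\[
\dot R'=R'[\omega+R^\top g]_\times=R'[\omega+Be_3]_\times .
\]
With $b=0$ and $b'=-Be_3$, the two motions have the same gyro output. Since $\Gamma$ fixes $a$,
\[
\|R'^\top a_i-R^\top a_i\|=\|(\Gamma^\top-I)a_i\|\le2\|a\times a_i\|\le2\sigma .
\]

\begin{thebibliography}{99}

\bibitem{Mahony} R. Mahony, T. Hamel, and J.-M. Pflimlin, ``Nonlinear complementary filters on the special orthogonal group,'' \emph{IEEE Trans. Automat. Control}, vol. 53, pp. 1203--1218, 2008.

\bibitem{BAT} S. Berkane, A. Abdessameud, and A. Tayebi, ``On the design of globally exponentially stable hybrid attitude and gyro-bias observers,'' arXiv:1605.05640, 2016.

\bibitem{BATj} S. Berkane, A. Abdessameud, and A. Tayebi, ``Hybrid attitude and gyro-bias observer design on $SO(3)$,'' \emph{IEEE Trans. Automat. Control}, vol. 62, pp. 6044--6050, 2017.

\bibitem{WT} M. Wang and A. Tayebi, ``Hybrid nonlinear observers for inertial navigation using landmark measurements,'' arXiv:1906.04689, 2019.

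\bibitem{Batista} P. Batista, C. Silvestre, and P. Oliveira, ``Globally exponentially stable cascade observers for attitude estimation,'' \emph{Control Eng. Practice}, vol. 20, pp. 148--155, 2012.

\bibitem{MS} P. Martin and I. Sarras, ``A global observer for attitude and gyro biases from vector measurements,'' arXiv:1604.03714, 2016.

\bibitem{CL} D. E. Chang and T. Lee, ``A global, continuous, and exponentially convergent observer for gyro bias and attitude of a rigid body,'' arXiv:1805.04863, 2018.

\bibitem{ET} E. Esp\'indola and Y. Tang, ``Attitude tracking for rigid bodies using vector and biased gyro measurements,'' arXiv:2208.02437, 2022.

\bibitem{Trumpf} J. Trumpf, R. Mahony, T. Hamel, and C. Lageman, ``Analysis of non-linear attitude observers for time-varying reference measurements,'' \emph{IEEE Trans. Automat. Control}, vol. 57, pp. 2789--2800, 2012.

\bibitem{BatistaSingle} P. Batista, C. Silvestre, and P. Oliveira, ``A GES attitude observer with single vector observations,'' \emph{Automatica}, vol. 48, pp. 388--395, 2012.

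\bibitem{Grip} H. F. Grip, T. I. Fossen, T. A. Johansen, and A. Saberi, ``Attitude estimation using biased gyro and vector measurements with time-varying reference vectors,'' \emph{IEEE Trans. Automat. Control}, vol. 57, pp. 1332--1338, 2012.

\bibitem{NS} M. Namvar and F. Safaei, ``Adaptive compensation of gyro bias in rigid-body attitude estimation using a single vector measurement,'' \emph{IEEE Trans. Automat. Control}, vol. 58, 2013.

\bibitem{MelisCF} A. Melis, S. Berkane, R. Mahony, and T. Hamel, ``Complementary filtering on $SO(3)$ for attitude estimation with scalar measurements,'' arXiv:2604.08099, 2026.

\bibitem{Melis} A. Melis, T. Bouazza, H. Alnahhal, S. Benahmed, S. Berkane, and T. Hamel, ``Scalar-measurement attitude estimation on $SO(3)$ with bias compensation,'' arXiv:2603.02478, 2026.

\bibitem{GST} R. Goebel, R. G. Sanfelice, and A. R. Teel, \emph{Hybrid Dynamical Systems: Modeling, Stability, and Robustness}. Princeton University Press, 2012.

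\bibitem{TS} J. Thienel and R. M. Sanner, ``A coupled nonlinear spacecraft attitude controller and observer with an unknown constant gyro bias and gyro noise,'' \emph{IEEE Trans. Automat. Control}, vol. 48, pp. 2011--2015, 2003.

\bibitem{AKO} A. Astolfi, D. Karagiannis, and R. Ortega, \emph{Nonlinear and Adaptive Control with Applications}. Springer, 2008.

\bibitem{BTreset} S. Berkane and A. Tayebi, ``Attitude and gyro bias estimation using GPS and IMU measurements,'' arXiv:1703.05696, 2017.

\bibitem{LSW} Y. Lin, E. D. Sontag, and Y. Wang, ``A smooth converse Lyapunov theorem for robust stability,'' \emph{SIAM J. Control Optim.}, vol. 34, pp. 124--160, 1996.

\bibitem{MG} P. E. Moraal and J. W. Grizzle, ``Observer design for nonlinear systems with discrete-time measurements,'' \emph{IEEE Trans. Automat. Control}, vol. 40, pp. 395--404, 1995.

\bibitem{Nesterov} Yu. Nesterov, ``Modified Gauss--Newton scheme with worst case guarantees for global performance,'' \emph{Optim. Methods Softw.}, vol. 22, pp. 469--483, 2007.

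\bibitem{Chong} M. S. Chong, D. Ne\v{s}i\'c, R. Postoyan, and L. Kuhlmann, ``Parameter and state estimation of nonlinear systems using a multi-observer under the supervisory framework,'' \emph{IEEE Trans. Automat. Control}, vol. 60, pp. 2336--2349, 2015.

\bibitem{Martensson} B. M{\aa}rtensson, ``The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization,'' \emph{Systems Control Lett.}, vol. 6, pp. 87--91, 1985.

\bibitem{SW} E. D. Sontag and Y. Wang, ``Output-to-state stability and detectability of nonlinear systems,'' \emph{Systems Control Lett.}, vol. 29, pp. 279--290, 1997.

\end{thebibliography}
\end{document}
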